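\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\tgos}{t_{\mathrm{gos}}}
\newcommand{\RD}{\textnormal{\textsc{Rand-Diff}}}
\newcommand{\SD}{\textnormal{\textsc{Sym-Diff}}}
\newcommand{\Stall}{\textnormal{\textsc{Stall}}}

\title{How Long Does Gossip Take in a Dynamic Network\\
When Links Forward Only Useful Tokens?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the gossip problem, $k$ tokens must reach all $n$ nodes of a network that
changes in every round. A natural approach is to let neighbors compare their
tokens and forward a missing one, as the protocols \RD{} and \SD{} do with a
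uniformly random choice. For $k=n$ and an oblivious adversary, the worst-case
time of \RD{} was known to lie between $\widetilde\Omega(n^{3/2})$ and $O(n^2)$.
This paper closes the gap up to logarithmic factors: for every $k\le n$, both
protocols need $\widetilde\Omega(nk)$ rounds on a fixed sequence of paths. We
also show that remembering arrival times does not help. One sequence of graphs
forces $\widetilde\Omega(nk)$ rounds on every protocol that forwards a missing
token whenever it can, and chooses it from the arrival times at the two ends of
the link without regard to token names.
\end{abstract}

\section{Introduction}
Links in mobile and peer-to-peer networks may not last long enough for a routing
structure to be built. Kuhn, Lynch and Oshman~\cite{KLO10} studied computation
in a model where the graph is connected in each round and otherwise arbitrary.
A basic task in this model is \emph{gossip}, in which $k$ tokens must be
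delivered to all $n$ nodes. Flooding the tokens one after another takes $O(nk)$
rounds, whereas $O(n+k)$ rounds suffice in a static network.

Flooding often sends a token to a node that already has it. Dutta, Pandurangan,
Rajaraman, Sun and Viola~\cite{DPRSV13} removed this waste by letting each link
carry a random token that only one endpoint holds. They proved that the
resulting protocol, \SD{}, takes nearly linear time from a well-mixed start.
Augustine, Avin, Liaee, Pandurangan and Rajaraman~\cite{AALPR16} then showed
that its two-way version, \RD{}, can need $\widetilde\Omega(n^{3/2})$ rounds for
$k=n$, even if the graphs are fixed in advance. This left open whether these
protocols are polynomially faster than flooding. They also asked whether
subquadratic time can be achieved by a hybrid of \RD{} and the knowledge-based
protocols, which use the times at which tokens arrived.

We answer the first question in the negative. We do the same for the second
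within a broad class of hybrids, which we call history rules.

\subsection{Model and quantities}
\paragraph{Example: forwarding the smallest missing token.}
Suppose that a source holds tokens $1,\dots,k$, the other nodes hold nothing,
and every node sends each neighbor the smallest token it has that the neighbor
lacks. Let each graph be a star whose center runs cyclically through the $n-1$
other nodes. In the $j$-th cycle each center learns token $j$, and nothing else
happens. Gossip therefore takes $(n-1)k$ rounds.

This adversary relies on all centers receiving the same token. Under a random
choice they receive different tokens, which they can then trade. We will show
that an adversary can nevertheless keep a large pool of nodes with identical
token sets for most of the time.

\paragraph{Gossip in a dynamic network.}
A \emph{dynamic network} is a sequence $G_1,G_2,\dots$ of connected undirected
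graphs on a common set of $n$ nodes. The sequence is fixed before the execution;
that is, the adversary is \emph{oblivious}. Let $K_v$ be the current set of
tokens held by $v$. In round $t$, a node may send each neighbor in $G_t$ a copy
of one token that it held at the start of the round. Tokens are never discarded.
The \emph{gossip time} $\tgos$ is the number of rounds until every node holds
every token. In a \emph{single-source start}, one node holds all $k$ tokens and
the others hold none.

We consider the following two protocols.
\begin{itemize}
\item \RD{}: for each ordered pair $(u,v)$ of neighbors with
$K_u\setminus K_v\ne\emptyset$, node $u$ sends $v$ a uniformly random token of
$K_u\setminus K_v$.
\item \SD{}: for each edge $\{u,v\}$ with $K_u\ne K_v$, a uniformly random token
of $K_u\mathbin{\triangle}K_v$ is sent to the endpoint that lacks it.
\end{itemize}
Here and below, the choices made in a round are independent given the past.

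\paragraph{History rules.}
The \emph{history} of $v$ is the function $a_v$ that maps each token to the
round in which $v$ first received it. The value is $0$ for initial tokens and
$\infty$ for tokens not yet received. Under a \emph{history rule}, whenever $u$
and $v$ are adjacent in round $t$ and $K_u\setminus K_v\ne\emptyset$, node $u$
sends $v$ a token of $K_u\setminus K_v$ drawn from a distribution
$p_{t,u,v}(\,\cdot\mid a_u,a_v)$. The only requirement is that token names are
irrelevant:
\begin{equation}\label{eq:sym}
p_{t,u,v}\bigl(\sigma(x)\mid a_u\circ\sigma^{-1},a_v\circ\sigma^{-1}\bigr)
=p_{t,u,v}(x\mid a_u,a_v)
\quad\text{for every permutation $\sigma$ of the tokens.}
\end{equation}
\RD{} is a history rule. So are newest-first and oldest-first with random
tie-breaking, and sampling with any positive weights that depend on age. The
rule may differ from link to link and from round to round.

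Under each of these protocols, connectivity ensures that some node learns a
token in every round until gossip is complete. Hence
\begin{equation}\label{eq:upper}
\tgos\le (n-1)k .
\end{equation}

\subsection{Our results}
Below, $c>0$ is an absolute constant and $n$ is sufficiently large. A tilde
hides factors polylogarithmic in $n$.

\paragraph{Uniform choices on paths {\rm (Section~\ref{sec:path})}.}
We first show that \eqref{eq:upper} is nearly tight for the two uniform
protocols, even on graphs of maximum degree two.

\begin{theorem}\label{thm:path}
For every $1\le k\le n$, there is a dynamic network in which every $G_t$ is a
path and for which the following holds. From a single-source start, each of
\RD{} and \SD{} satisfies $\tgos\ge cnk/\log^6 n$ with probability at least
$1-1/n$.
\end{theorem}

\paragraph{General history rules {\rm (Section~\ref{sec:history})}.}
The proof of Theorem~\ref{thm:path} hides a new token among many old ones. A
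rule such as newest-first is not misled by this. With a different construction
we handle all history rules at once.

\begin{theorem}\label{thm:history}
For every $1\le k\le n$, there is a dynamic network on which, from a
single-source start, every history rule satisfies $\tgos\ge cnk/\log^{11}n$
with probability at least $1-1/n$.
\end{theorem}

The network does not depend on the rule. Thus the bound holds even if the rule
is designed with knowledge of all future graphs. It also holds if the nodes use
shared randomness to select a history rule.

\begin{corollary}\label{cor:all}
Suppose that each node starts with one token of its own. Against an oblivious
adversary, the worst-case expected gossip time of every history rule, and in
particular of \RD{}, is $\widetilde\Theta(n^2)$.
\end{corollary}

\subsection{Related works}
\paragraph{Adaptive adversaries.}
Kuhn, Lynch and Oshman~\cite{KLO10} proved an $\Omega(nk)$ bound for
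knowledge-based protocols in which a node broadcasts one token to all its
neighbors. Dutta et al.~\cite{DPRSV13} proved an $\Omega(nk/\log n)$ bound for
all token-forwarding protocols in this broadcast model, when the adversary sees
the chosen tokens before it chooses the graph. Haeupler and Kuhn~\cite{HK12}
extended that bound in several directions. These arguments connect nodes whose
messages are useless to each other, so they do not apply when neighbors first
compare their sets.

\paragraph{Oblivious adversaries.}
The closest work is that of Augustine et al.~\cite{AALPR16}. Besides the
$\widetilde\Omega(n^{3/2})$ bound for \RD{}, they proved an
$\widetilde\Omega(n^{4/3})$ bound for symmetric knowledge-based broadcast
protocols. We use two of their ideas. One is to plant \emph{blocker} tokens that
compete with the tokens to be delayed. The other is that a symmetric protocol
cannot distinguish tokens that arrive together.

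Our improvement comes from a recursive supply of blockers. There are nested sets
of geometrically growing sizes, and nodes that have learned too much are reused
once the next set is released. For history rules we add a switching argument,
which allows the rule to inspect both ends of a link.

\paragraph{Other related works.}
With messages long enough to carry coefficient vectors, network coding solves
gossip in $O(n+k)$ rounds~\cite{Hae11}. Haeupler and Karger~\cite{HK11} studied
coding with shorter messages. Dinitz, Fineman, Gilbert and
Newport~\cite{DFGN22} gave a smoothed analysis of the protocol that broadcasts a
random token without comparing sets.

\section{Uniform Choices on Paths}\label{sec:path}
Here we prove Theorem~\ref{thm:path}. In the rest of the paper,
$\lambda=\lceil\log_2 n\rceil$. Both protocols have the following two
properties, for neighbors $u$ and $v$ and conditionally on the past.
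\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} If $K_v\subsetneq K_u$, then $u$ sends $v$ a uniformly random
token of $K_u\setminus K_v$.
\item\label{U2} Any given token of $K_u\setminus K_v$ is sent from $u$ to $v$
with probability at most $1/|K_u\setminus K_v|$.
\end{enumerate}

\begin{lemma}\label{lem:spread}
Let $W$ be a set of nodes, each holding a subset of $Y$ that omits at most $m$
tokens. Suppose that a specified node of $W$ holds $Y$, and that no token
outside $Y$ enters $W$. Then there is a fixed sequence of $\lambda m$ paths on
$W$ after which every node of $W$ holds $Y$.
\end{lemma}
\begin{proof}
Pair as many nodes known to hold $Y$ as possible with distinct other nodes. Use
a path in which the pairs are adjacent for $m$ rounds. By~\ref{U1}, the set of
nodes known to hold $Y$ doubles or becomes $W$. Repeat this $\lambda$ times.
\end{proof}

\subsection{The construction}
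Set
\[
h=4\lambda,\qquad m_i=2^{10}\lambda^{i+3}\ \ (i\ge0),\qquad
s_i=\frac{m_{i-1}}4,\qquad \tau_i=\frac{s_i}{64}\ \ (i\ge1).
\]
If $k<32\lambda m_1$, then a static path with the source at one end proves the
theorem. Otherwise, let $L\ge1$ be the largest integer with
$m_L\le k/(32\lambda)$. Note that $L\le\lambda$.

At any time the nodes are partitioned into a \emph{pool} and groups
$V_j,V_{j+1},\dots,V_L$, for some $j\ge1$. We call $j,\dots,L$ the \emph{living
levels}. The pool has an associated token set $X$, level $i$ has a token set
$Y_i$, and $X\subseteq Y_j\subseteq\dots\subseteq Y_L$. We write $X_i$ for the
value of $X$ when level $i$ was created. Some nodes of $V_i$ are designated
\emph{hubs}, whose role is to hold all of $Y_i$. Initially $V_L$ consists of the
source, which is its hub, $Y_L$ is the set of all tokens, and $X=\emptyset$.

In each round the path lists, from bottom to top, the pool and then
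$V_j,\dots,V_L$. The order within a part is fixed arbitrarily unless specified.
To \emph{recruit} a node is to move it from the pool into a group at the start
of a round. To \emph{guard} $V_i$ for a round is to recruit a new node into
$V_i$ and place it at the bottom of $V_i$. In that round the guard can pass down
only tokens that it held in the pool.

The procedure $\Stall(i)$ is called when $i$ is the lowest living level, and it
lasts $T_i$ rounds. The procedure $\Stall(1)$ guards $V_1$ for
$T_1=\lfloor n/4\rfloor$ rounds. For $i\ge1$, the procedure $\Stall(i+1)$
repeats the following \emph{phase} $\lambda-1$ times.
\begin{enumerate}[label=(\alph*)]
\item \emph{Sample} ($m_i$ rounds). Recruit a node $z$ into $V_{i+1}$. In each
round, guard $V_{i+1}$ and put $z$ between the guard and a hub of level $i+1$.
At the end, create level $i$ with $V_i=\{z\}$ and $Y_i=K_z$.
\item \emph{Copy} ($\lambda m_i$ rounds). Recruit $64h+1$ nodes into $V_i$.
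These nodes and $z$ are the hubs of level $i$. Spread $Y_i$ to them by
Lemma~\ref{lem:spread}, while guarding $V_i$ and $V_{i+1}$.
\item \emph{Wait} ($s_i$ rounds). Guard $V_i$ and $V_{i+1}$.
\item \emph{Recurse} ($T_i$ rounds). Run $\Stall(i)$, and divide its rounds into
blocks of length $\tau_i$, the last possibly shorter. For each block, recruit
$h$ nodes $v_1,\dots,v_h$ into $V_i$ exactly $s_i$ rounds before the block
starts. \emph{Train} them for these $s_i$ rounds by placing each between two
hubs of level $i$. When the block starts, move them to $V_{i+1}$. Throughout the
block they occupy the bottom of $V_{i+1}$, in the order $v_h,\dots,v_1$ from
below. We call these $h$ nodes a \emph{gate of level $i$}.
\item \emph{Release} ($\lambda m_i$ rounds). Guard $V_{i+1}$, and treat the pool
and $V_i$ as a single part of the path. By Lemma~\ref{lem:spread}, spread $Y_i$
over $V_i$ and the pool nodes that are not recruited during this step. Pool
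nodes awaiting recruitment are kept at the bottom. At the end, set $X=Y_i$,
return $V_i$ to the pool, and delete level $i$.
\end{enumerate}
At most $64h$ nodes train at one level at a time, so there are enough hubs for
training and for step (a). The dynamic network is the sequence produced by
$\Stall(L)$, continued by any fixed path. No graph depends on which tokens were
chosen, so the sequence is oblivious.

\subsection{Analysis}
\begin{lemma}\label{lem:count}
The pool is never empty, and $\Omega(nk/\lambda^6)\le T_L\le n^2$.
\end{lemma}
\begin{proof}
We have $T_{i+1}=(\lambda-1)\bigl(T_i+(2\lambda+1)m_i+s_i\bigr)$. Since
$L\le\lambda$, it follows that
$T_i\ge(\lambda-1)^{i-1}T_1\ge\lambda^{i-1}T_1/\mathrm{e}$. Thus
$T_i/m_i=\Omega(n/\lambda^4)$, and so $(2\lambda+1)m_i+s_i\le T_i/\lambda$. This
gives $T_i\le\lambda^{i-1}T_1$. The bounds on $T_L$ now follow from
$\lambda^{L-1}=m_L/m_1$ and $k/(32\lambda^2)<m_L\le n$.

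All nodes recruited by a call $\Stall(i)$ with $i<L$ are back in the pool after
the release that follows the call. It therefore suffices to count one call per
level. Apart from its recursive call, a phase of $\Stall(i+1)$ recruits $64h+2$
hubs, at most $4\lambda m_i$ guards, and $h\lceil T_i/\tau_i\rceil$ gate nodes.
Since $T_i/\tau_i\le n/(16\lambda^3)$, the number of nodes outside the pool is
at most
\[
T_1+\sum_{i=1}^{L-1}\lambda\Bigl(4\lambda m_i+\frac{n}{4\lambda^2}\Bigr)
+O(\lambda^3)
\le\frac n4+8\lambda m_L+\frac n4+O(\lambda^3)<n. \qedhere
\]
\end{proof}

A gate of level $i$ \emph{fails} if $v_h$ receives a token outside $Y_i$ during
its block. We analyze the modified process in which every token outside $Y_i$
that $v_h$ sends down during the block is lost in transit. It agrees with the
real process until a gate fails.

\begin{lemma}\label{lem:inv}
In the modified process the following always hold.
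\begin{enumerate}[label=(\roman*)]
\item Every $v\in V_i$ satisfies $X_i\subseteq K_v\subseteq Y_i$. For $i<L$ we
have $|Y_i\setminus X_i|=m_i$, and after step (b) the hubs of level $i$ hold
$Y_i$.
\item Every pool node $v$ satisfies $X\subseteq K_v\subseteq Z$, where $Z=Y_j$
during the release of a level $j$, and $Z=X$ at all other times.
\item From the creation of level $i$ until its release begins,
$|Z\setminus X|\le m_{i-1}\le|Y_i\setminus Z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the rounds. A token can pass from a part of the path to the
part below only through a guard or a gate. A guard holds a subset of $Z$, and a
gate of level $i$ passes down only tokens of $Y_i$. This preserves the upper
inclusions in (i) and (ii). A recruited node holds $X$, which contains $X_i$ for
every living level $i$.

In step (a), node $z$ learns exactly one token per round by~\ref{U1}, so
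$|Y_i\setminus X_i|=m_i$. Lemma~\ref{lem:spread} therefore applies in steps (b)
and (e), which completes (i) and (ii).

For $i\ge2$, each of the $\lambda-1$ phases of $\Stall(i)$ hands $m_{i-1}$ new
tokens to level $i-1$. At least $m_i-(\lambda-1)m_{i-1}=m_{i-1}$ tokens of $Y_i$
thus stay outside $Z$. Only levels below $i$ are released in this period, so
$|Z\setminus X|\le m_{i-1}$. For $i=1$ we have $Z=X=X_1$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:gate1}
In the modified process each gate fails with probability at most $n^{-6}$.
\end{lemma}
\begin{proof}
Consider a gate of level $i$, and write $s=s_i$ and $\tau=\tau_i$. Condition on
the past when its nodes are recruited. At that time let $B=Y_i\setminus Z$ and
$R_j=Y_i\setminus K_{v_j}$. By Lemma~\ref{lem:inv}, we have $B\subseteq R_j$,
$|R_j|\le2|B|$ and $|B|\ge4s$.

Let $S_j$ be the set of tokens that $v_j$ learns in training. By~\ref{U1}, the
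sets $S_j$ are independent, $s\le|S_j|\le2s$, and $S_j$ is a uniform subset of
$R_j$ given its size. Given $|S_j|$ and $S_{j+1}$, the variable
$|S_j\cap(B\setminus S_{j+1})|$ is hypergeometric with mean at least
\[
s\cdot\frac{|B|-2s}{2|B|}\ge\frac s4 .
\]
By Lemma~\ref{lem:hyper}, except with probability $h\mathrm{e}^{-s/32}$, we have
$|K_{v_j}\setminus K_{v_{j+1}}|\ge s/8=8\tau$ for all $j<h$ when the block
starts. Condition on such a state. A node of a path learns at most two tokens
per round, so all these differences have size at least $4\tau$ throughout the
block.

Fix a token $x\notin Y_i$. No node of the gate holds $x$ when the block starts,
and the lower neighbor of $v_h$ does not hold it during the block. To reach
$v_h$, the token must therefore be sent from $v_j$ to $v_{j+1}$ in some round
$t_j$ for each $j<h$, with $t_1<\dots<t_{h-1}$. By~\ref{U2} and a union bound
over these rounds, the probability of this is at most
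$\tau^{h-1}(4\tau)^{-(h-1)}\le4n^{-8}$. There are at most $n$ tokens, so the
gate fails with probability at most $h\mathrm{e}^{-s/32}+4n^{-7}\le n^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
By Lemma~\ref{lem:count} there are at most $\lambda n^2$ gates. By
Lemma~\ref{lem:gate1}, none fails with probability at least $1-1/n$. In that
case Lemma~\ref{lem:inv} holds for the real process, and the pool nodes still
lack a token after $T_L=\Omega(nk/\lambda^6)$ rounds.
\end{proof}

\section{General History Rules}\label{sec:history}
We prove the following more general form of Theorem~\ref{thm:history}. Call a
set of tokens \emph{tied} at a node if all of them have the same finite arrival
time there.

\begin{theorem}\label{thm:general}
For every $1\le k\le n$ there is a sequence of connected graphs with the
following property. Suppose that, at the start of some round, all nodes but a
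specified one hold exactly the same set $X$. Suppose that the specified node
holds $X$ and $k$ further tokens, and that these $k$ tokens are tied at it. If
the sequence is used from that round on, then every history rule needs at least
$\Omega(nk/\log^{11}n)$ further rounds with probability at least $1-1/n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:history} and Corollary~\ref{cor:all}]
Theorem~\ref{thm:history} is the case $X=\emptyset$. For the corollary, let
$G_1$ be a star. Its center receives the other $n-1$ tokens in round $1$, but
each leaf also keeps its own token. We remove this discrepancy as follows.

Split the nodes into sets $U$ and $P$, with $|U|=\lfloor n/2\rfloor$, and fix
$u\in U$ and $w\in P$. Let $G_1$ instead consist of a star on $U$ with center
$u$, a clique on $P$, and the edge $\{u,w\}$. After round $1$, each node of
$P\setminus\{w\}$ holds exactly the set $X$ of tokens that started in $P$.
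Let $G_2$ be the star on all nodes with center $w$. Let $G_3$ join $u$ to every
node of $P$ and to every other node of $U$. These further rounds would expose
$P$ to new tokens, so we do not use them: the construction is started directly
after $G_1$, in the form given in Lemma~\ref{lem:variant} below. That lemma,
with pool $P\setminus\{w\}$, top group $U\cup\{w\}$ and hub $u$, gives
$\tgos=\Omega(n^2/\log^{11}n)$ with probability at least $1-1/n$. The upper
bound is~\eqref{eq:upper}.
\end{proof}

The proof of Theorem~\ref{thm:general} uses the following consequence of
\eqref{eq:sym}, obtained by taking $\sigma$ to be a transposition.
\begin{enumerate}[label=(H)]
\item\label{H} If $K_u\setminus K_v$ is nonempty and tied at $u$, then $u$ sends
its neighbor $v$ a uniformly random token of $K_u\setminus K_v$.
\end{enumerate}

In this section $h=8\lambda$. A \emph{gate} is now a path
$c^+,v_1,\dots,v_h,c^-$ with $h$ additional leaves attached to each $v_j$. We
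call the nodes $v_j$ \emph{relays} and the additional leaves \emph{feeders}.

\begin{lemma}\label{lem:gate2}
Let $B\subseteq A$ be token sets disjoint from $X$, and let $\tau\ge1$ satisfy
$32h^3\tau\le|B|\le n$. Suppose that
\begin{itemize}
\item each relay holds exactly $X$;
\item the tokens outside $X$ held by $c^+$ are exactly $A$, and $A$ is tied at
$c^+$;
\item $c^-$ and each feeder hold exactly $X\cup B$, and $B$ is tied at each of
them.
\end{itemize}
Run any history rule on the gate for $\tau$ rounds. Then $v_h$ receives a token
of $A\setminus B$ with probability at most $n^{-7}$.
\end{lemma}

We first derive Theorem~\ref{thm:general} from this lemma, and then prove the
lemma.

\subsection{The construction}
Set
\[
Q=6\lambda^2,\qquad q=\Bigl(1-\frac2\lambda\Bigr)Q,\qquad
m_i=2^{24}\lambda^9Q^{i-1},\qquad \tau_i=\frac{m_i}{32\lambda h^3}.
\]
All of these are integers. If $k<32m_1$, a static path suffices. Otherwise, let
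$L\le\lambda$ be the largest integer with $m_L\le k/32$.

We keep the notions of pool, groups, hubs and recruitment, and the sets $X$,
$X_i$ and $Y_i$. Each living level $i$ has a distinguished hub $c_i$. Initially
$V_L=\{c_L\}$ consists of the specified node. In every round the pool forms a
path. Every node of $V_i\setminus\{c_i\}$ whose neighbors are not prescribed
below is joined to $c_i$. To \emph{guard} level $i$ for a round is to recruit a
new node into $V_i$ and give it two neighbors. One is $c_i$. The other is
$c_{i-1}$ if level $i-1$ is living, and a pool node otherwise.

The procedure $\Stall(1)$ guards level $1$ for $T_1=\lfloor n/8\rfloor$ rounds.
The procedure $\Stall(i+1)$ repeats the following phase $q$ times.
\begin{enumerate}[label=(\alph*)]
\item \emph{Sample} (one round). Guard level $i+1$. Recruit $m_i$ nodes, called
\emph{couriers}, into $V_{i+1}$. Each receives one token from $c_{i+1}$. Let
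$Y_i$ consist of $X$ and these tokens.
\item \emph{Copy} (one round). Guard level $i+1$. Take $8\lambda m_i$ nodes from
the pool, and join each of them to all couriers of this phase and to no other
node. The couriers remain joined to $c_{i+1}$. After the round, create level $i$
with these $8\lambda m_i$ nodes as its hubs.
\item \emph{Recurse} ($T_i$ rounds). Run $\Stall(i)$, and divide its rounds into
blocks of length $\tau_i+1$, the last possibly shorter. In the first round of a
block, guard level $i+1$ and recruit $h^2$ feeders into $V_{i+1}$. The neighbors
of each feeder in this round are exactly the hubs of level $i$. For the
remaining rounds of the block, recruit $h$ relays into $V_{i+1}$, and form a
gate from the relays, the feeders, $c^+=c_{i+1}$ and $c^-=c_i$.
\item \emph{Release} (one round). Guard level $i+1$. Join every pool node and
every node of $V_i$ that is not a hub to all hubs of level $i$. After the round,
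set $X=Y_i$, return $V_i$ to the pool, and delete level $i$.
\end{enumerate}
The graphs produced by $\Stall(L)$ are connected, and they depend only on $n$
and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Duration.} We have $T_{i+1}=q(T_i+3)$, and hence
$q^{i-1}T_1\le T_i\le Q^{i-1}T_1$. Since $L\le\lambda$ and
$k/(32Q)<m_L\le n$, we obtain $\Omega(nk/\lambda^{11})\le T_L\le n^2$.

\emph{Supply of nodes.} Apart from its recursive call, a phase of $\Stall(i+1)$
recruits into $V_{i+1}$ at most $m_i+3+2h^2\lceil T_i/\tau_i\rceil$ nodes. Here
$T_i/\tau_i\le n/(2^{13}\lambda^5)$. Adding the hubs and the guards of level
$1$, the number of nodes taken from the pool and not yet returned is at most
\begin{equation}\label{eq:supply}
T_1+\sum_{i=1}^{L-1}(Q+8\lambda)m_i
+\lambda Q\cdot2h^2\cdot\frac{n}{2^{13}\lambda^5}+O(\lambda^5)
\le\frac n8+3m_L+\frac n8+O(\lambda^5)\le\frac{3n}8 .
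\end{equation}

\emph{Invariant.} We claim that the following hold at the start of every round,
unless one of the three failures described below has occurred.
\begin{enumerate}[label=(\roman*)]
\item Every pool node holds exactly $X$, and every $v\in V_i$ satisfies
$X_i\subseteq K_v\subseteq Y_i$.
\item Every hub of level $i$ holds $Y_i$, and $Y_i\setminus X_i$ is tied at it.
\item Every living level satisfies $|Y_i\setminus X|\ge m_i/\lambda$. For $i<L$
it also satisfies $(1-1/\lambda)m_i\le|Y_i\setminus X_i|\le m_i$.
\end{enumerate}

The first failure is that step (a) samples fewer than $(1-1/\lambda)m_i$
distinct tokens. By~\ref{H}, the couriers draw independently and uniformly from
at least $m_{i+1}/\lambda=6\lambda m_i$ tokens. Each draw repeats an earlier one
with conditional probability at most $1/(6\lambda)$. By Lemma~\ref{lem:seq}, the
failure has probability at most $(\mathrm{e}/6)^{m_i/\lambda}\le n^{-6}$.

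The second failure is that a node joined to all hubs of level $i$, in step (c)
or (d), does not hold $Y_i$ after that round. Such a node lacks at most $m_i$
tokens of $Y_i$. By~\ref{H}, each hub independently sends it a uniform missing
token. A given token is missed with probability at most
$(1-1/m_i)^{8\lambda m_i}\le n^{-8}$. The probability of this failure in a given
round is therefore at most $n^{-6}$.

The third failure is that the relay $v_h$ of a gate in step (c) receives a token
outside $Y_i$ during its block. When the relays are recruited, the gate
satisfies the hypotheses of Lemma~\ref{lem:gate2} with $A=Y_{i+1}\setminus X$,
$B=Y_i\setminus X$ and $\tau=\tau_i$. Indeed, each feeder received $B$ in the
preceding round, and $|B|\ge m_i/\lambda=32h^3\tau_i$. Before the first failure,
$c_i$ and $c_{i+1}$ learn nothing from their other neighbors. The gate can thus
be coupled with an isolated gate until then. So it causes the first failure with
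probability at most $n^{-7}$.

In the absence of failures, the invariant follows by induction. Guards hold only
$X$, and gates pass no token outside $Y_i$ to $c_i$. Hence no group learns a
token outside its set, and the pool learns nothing outside step (d). In step
(b), each courier holds exactly one token outside $X$ and must send it to every
new hub, which gives (ii). Step (d) restores (i) for the new $X$. Finally,
$\Stall(1)$ leaves $X$ unchanged, and for $i\ge2$ the call $\Stall(i)$ adds at
most $qm_{i-1}=(1-2/\lambda)m_i$ tokens to $X$. This gives (iii).

At most $\lambda$ gates start in any round. The probability of any failure is
therefore at most $n^2(\lambda+2)n^{-6}\le1/n$. If there is none, the pool nodes
lack a token after $T_L$ rounds.
\end{proof}

It remains to record the variant used for Corollary~\ref{cor:all}.

\begin{lemma}\label{lem:variant}
Suppose that each node starts with its own token. Let $G_1$ consist of a star on
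$U$ with center $u$, a clique on the complement $P$ of $U$, and an edge
$\{u,w\}$ with $w\in P$, where $|U|=\lfloor n/2\rfloor$. Then there are graphs
$G_2,G_3,\dots$ on which every history rule satisfies
$\tgos=\Omega(n^2/\log^{11}n)$ with probability at least $1-1/n$.
\end{lemma}
\begin{proof}
After round $1$, the pool $P\setminus\{w\}$ holds exactly the set $X$ of tokens
that started in $P$. Outside $X$, node $u$ holds its own token $x_u$ and the set
$A$ of the other $|U|-1$ tokens of $U$. The set $A$ is tied at $u$. Each other
node of $U$ holds its own token and $x_u$. Node $w$ holds exactly
$X\cup\{x_u\}$.

In round $2$, take a pool node $g$. Keep the star on $U$, join $u$ to $g$, and
join $w$ to every other node of $P$. Afterwards every node of
$P\setminus\{g\}$ holds exactly $X'=X\cup\{x_u\}$. The tokens outside $X'$ are
exactly $A$, and they are held by $u$ and tied at it.

Now run $\Stall(L)$ with $k=|A|$, common set $X'$, pool $P\setminus\{g\}$,
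$V_L=U\cup\{g\}$ and $c_L=u$. By~\eqref{eq:supply} the pool never empties. The
only other difference from Theorem~\ref{thm:general} is that the initial nodes
of $V_L$ may lack some tokens of $X'$. This does not affect the proof. Level $L$
is never released, and every recruited node already holds $X'$. Moreover,
\ref{H} and Lemma~\ref{lem:gate2} use only the tokens of $c_L$ outside the
current common set.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gate2}}
The idea is that a token arriving at a relay from above is accompanied by a
token from a feeder, and the rest of the gate cannot tell the two apart.

Call $c^+$, $c^-$ and the feeders \emph{terminals}. Put $B_f=A$ for $f=c^+$, and
$B_f=B$ for every other terminal $f$. Let $v$ be the relay adjacent to $f$.
Whatever $f$ learns comes from $v$, so $K_f\setminus K_v=B_f\setminus K_v$. This
set is nonempty, because $v$ learns at most $(h+2)\tau<|B|$ tokens. By~\ref{H},
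the terminal sends a uniform token of this set.

We generate these choices as follows. For each terminal $f$ and each round $t$,
draw an infinite sequence of independent uniform tokens of $B_f$. In round $t$,
the terminal sends the first entry that $v$ lacks. Call the first $h$ entries
the \emph{list} of $(f,t)$. The lists have $(h^2+2)h\tau\le|B|/16$ positions in
total. An entry is \emph{unique} if its token appears at no other position of
any list.

\paragraph{Unique entries.}
Any fixed set of $h$ positions contains a unique entry with probability at least
$1-2^{-h}$. To see this, reveal all other positions first, and then these $h$
positions one at a time. Each repeats an already revealed token with conditional
probability at most $1/16$. By Lemma~\ref{lem:seq}, there are $h/2$ or more
repeats with probability at most $2^h16^{-h/2}=2^{-h}$. Otherwise, more than
$h/2$ entries are new when revealed. Each repeat spoils at most one of these, so
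one of them is unique.

Except with probability $(h^2+h+2)\tau2^{-h}$, the following therefore hold.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Every list contains a unique entry.
\item\label{L2} For every relay $v_j$ and round $t$, the list of some feeder of
$v_j$ for round $t$ begins with a unique entry $\beta_{j,t}$.
\end{enumerate}
Fix such lists, and condition on them from now on. By~\ref{L1} and induction on
$t$, every terminal sends a token from its list. Indeed, the relays hold only
$X$ and tokens from the lists of earlier rounds, so they lack every unique entry
of round $t$. By~\ref{L2}, the token $\beta_{j,t}$ first reaches $v_j$ exactly
in round $t$.

A \emph{transcript} records the tokens sent between adjacent relays, in both
directions and in all rounds. Together with the lists, it determines the
histories of the relays. Its probability is the product of the corresponding
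factors $p_{t,u,v}$.

\paragraph{Switching two tokens.}
For $1\le j\le h-1$, let $D_j$ be the set of tokens in the lists of the
terminals adjacent to $v_{j+1},\dots,v_h$. Let $F$ be the final token set of
$v_h$, and put
\[
N_j=|F\cap(A\setminus D_j)| .
\]
We will prove that
\begin{equation}\label{eq:halve}
\E[N_{j-1}]\le\tfrac12\E[N_j]\qquad(2\le j\le h-1).
\end{equation}

Fix such a $j$, a round $t$ and a token $x\in A\setminus D_{j-1}$. Let
$\mathcal E_{x,t}$ be the event that $x$ first reaches $v_j$ in round $t$. The
token can first reach $v_j$ only from $v_{j-1}$. For a fixed $t$, these events
are therefore disjoint over $x$.

Let $\beta=\beta_{j,t}$, and note that $\beta\in D_{j-1}\setminus D_j$. Let
$\sigma$ be the transposition of $x$ and $\beta$. Consider a transcript $\omega$
of positive probability in $\mathcal E_{x,t}$. It has two properties.
\begin{itemize}
\item The history of $v_j$ is invariant under $\sigma$ at all times, since $x$
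and $\beta$ arrive there in the same round.
\item The relay $v_{j+1}$ never sends $x$ or $\beta$ to $v_j$. Neither token
lies in $D_j$, so $v_{j+1}$ can hold it only after $v_j$ does.
\end{itemize}
Obtain $\omega'$ from $\omega$ by applying $\sigma$ to all tokens sent on the
edges $\{v_i,v_{i+1}\}$ with $i\ge j$. We claim that in $\omega'$ the history of
$v_i$ is unchanged for $i\le j$, and is composed with $\sigma$ for $i\ge j$. The
two statements agree for $i=j$ by the first property.

The claim follows by induction on the rounds. By the second property, a relay
$v_i$ with $i\le j$ receives the same tokens as in $\omega$. A relay $v_i$ with
$i>j$ receives from the adjacent relays the images under $\sigma$ of the tokens
it received in $\omega$. The lists of its terminals contain neither $x$ nor
$\beta$. These terminals thus send the same tokens as in $\omega$, and $\sigma$
fixes those tokens.

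By the claim, the probability factors of the edges $\{v_i,v_{i+1}\}$ with $i<j$
are the same in $\omega$ and $\omega'$. Those with $i\ge j$ are the same
by~\eqref{eq:sym}. Hence $\omega\mapsto\omega'$ is a probability-preserving
involution on the transcripts of positive probability in $\mathcal E_{x,t}$, and
it replaces $F$ by $\sigma(F)$. Consequently,
\[
\Pr[\mathcal E_{x,t}\text{ and }x\in F]
=\Pr[\mathcal E_{x,t}\text{ and }\beta_{j,t}\in F].
\]
Summing over $x$ and $t$ and using disjointness, we obtain
\[
\E[N_{j-1}]\le\sum_t\Pr[\beta_{j,t}\in F]\le\E[N_j-N_{j-1}].
\]
The last inequality holds because the $\beta_{j,t}$ are distinct elements of
$D_{j-1}\setminus D_j$. This proves~\eqref{eq:halve}.

Every token counted by $N_{h-1}$ was sent to $v_h$ by $v_{h-1}$, so
$N_{h-1}\le\tau$. Since $D_1\subseteq B$, we have
\[
\Pr[F\cap(A\setminus B)\ne\emptyset]\le\E[N_1]\le2^{-(h-2)}\tau .
\]
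Adding the probability that \ref{L1} or \ref{L2} fails gives at most
$(h^2+h+6)\tau2^{-h}\le n\cdot n^{-8}$. \qed

\section{Concluding Remarks}
We have determined the worst-case gossip time of \RD{}, \SD{} and every history
rule against an oblivious adversary, up to logarithmic factors. For $k\le n$ it
is $\widetilde\Theta(nk)$, as for flooding. We have not optimized the
logarithmic factors.

Our results are not a lower bound for all distributed token-forwarding
protocols. They do not cover rules that use token names, that consult all
neighbors of a node at once, or that sometimes withhold a useful token. In
particular, they do not cover the broadcast protocols of~\cite{AALPR16}. The
network of Section~\ref{sec:history} has nodes of large degree, and we do not
know whether Theorem~\ref{thm:history} holds for paths.

\appendix
\section{Tools}
\begin{lemma}[See Theorems 2.1 and 2.10 of~\cite{JLR00}]\label{lem:hyper}
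If $\xi$ is hypergeometric with mean $\mu$, then
$\Pr[\xi\le\mu/2]\le\mathrm{e}^{-\mu/8}$.
\end{lemma}

\begin{lemma}\label{lem:seq}
Suppose that each of $m$ events has probability at most $p$, conditionally on
any outcome of the preceding ones. Then at least $r$ of them occur with
probability at most $\binom mr p^r\le\min\{2^m,(\mathrm{e}m/r)^r\}\,p^r$.
\end{lemma}
\begin{proof}
Any $r$ given events all occur with probability at most $p^r$. Take a union
bound over the choices of $r$ events.
\end{proof}

\end{document}
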